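# Whether a reference graph supports a paradox can be independent of ZFC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rabern, Rabern and Macauley call a digraph *dangerous* if it is the reference graph of a semantic paradox, and they ask for a graph-theoretic characterization of the dangerous digraphs. We give a negative answer. We construct a computable subgraph of Yablo's graph that is dangerous under the continuum hypothesis and is not dangerous in the Mathias model. Consequently no condition expressible in second-order arithmetic can be proved in ZFC to characterize the countable dangerous digraphs. The construction adapts the signalling method of Hegedűs and Kovács for infinite hat games.

## 1. Introduction

Let $N(v)$ be the set of out-neighbours of a vertex $v$ in a digraph $D$. A *rule* at $v$ is a function $f_v:2^{N(v)}\to2$, where $2=\{0,1\}$. We write $f_v(x)$ for $f_v(x{\restriction}N(v))$. A *solution* of a system of rules is an $x\in2^{V(D)}$ with $x(v)=f_v(x)$ for all $v$.

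The digraph is *dangerous* if some system of rules on it has no solution, and *harmless* otherwise. This is the fixed-point form of the definition in [11], whose infinitary language is functionally complete; see also [12]. For example, Yablo's graph $Y=(\omega,<)$ is dangerous: give each vertex the rule "all my out-neighbours are 0".

The notion can also be read as a hat game. Each player $v$ wears one of two colours, sees the hats in $N(v)$, and guesses $1-f_v(x)$. Then $D$ is dangerous exactly when the players have a *minimal predictor*, a strategy that guarantees at least one correct guess.

**Problem** ([11, 12]). Find a graph-theoretic characterization of the dangerous digraphs.

### Previous results

- Rabern, Rabern and Macauley [11] proved that a finite digraph is dangerous if and only if it has a directed cycle. They also proved that a dangerous acyclic digraph has infinitely many vertices of infinite out-degree.
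- Beringer and Schindler [3] conjectured that a digraph is dangerous if and only if it has a directed cycle or contains $Y$ as a finitary minor. Beringer [2] proved sufficiency.
- For the rule "all my out-neighbours are 0", the corresponding conjecture was proved for digraphs with finitely many ends [15], and recently for countably many ends [4].
- The recent note [10] refutes the Beringer–Schindler conjecture with a countable acyclic example. That result leaves open whether further obstructions give a characterization.
- Hardin and Taylor [5] characterized the transitive visibility relations that have minimal predictors. They also found a relation on $\omega$ for which the existence of a minimal predictor with $\aleph_0$ colours is independent of ZFC. With two colours, their relation has a minimal predictor in ZFC.

### New results

Write $[M]^\omega$ for the set of infinite subsets of $M$. We use the following principle.

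> **(R)** For every infinite regular cardinal $\kappa$ and every sequence $(\mathcal B_\alpha)_{\alpha<\kappa}$ of Borel subsets of $[\omega]^\omega$, there is an infinite $M\subseteq\omega$ such that either every $X\in[M]^\omega$ lies in $\mathcal B_\alpha$ for unboundedly many $\alpha$, or every $X\in[M]^\omega$ lies outside $\mathcal B_\alpha$ for unboundedly many $\alpha$.

**Theorem A.** There is a computable digraph $\Gamma$ on $\omega$, with edges $m\to n$ only for $m<n$, for which ZFC proves:

1. if the continuum hypothesis (CH) holds, then $\Gamma$ is dangerous;
2. if (R) holds, then $\Gamma$ is harmless.

**Theorem B.** (R) holds after a countable support iteration of Mathias forcing of length $\omega_2$ over a model of CH.

**Corollary C.** Assume that ZFC is consistent.

1. "$\Gamma$ is dangerous" is independent of ZFC. Equivalently, ZFC does not decide whether the two-colour hat game on $\Gamma$ has a minimal predictor.
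2. There is no formula $\varphi$ of second-order arithmetic such that ZFC proves "a digraph $D$ on $\omega$ is dangerous if and only if $\varphi(D)$". The same holds for formulas of set theory evaluated in $L(\mathbb R)$.

*Proof.* In the model $W$ of Theorem B, $\Gamma$ is harmless. Collapse the continuum of $W$ to $\aleph_1$ with countable conditions. The extension satisfies CH, so there $\Gamma$ is dangerous. The two models have the same reals and the same $L(\mathbb R)$, so they agree about $\varphi(\Gamma)$. ∎

Paths, rays, fans, subgraphs and minors of a countable digraph are all coded by reals. Corollary C therefore rules out every ZFC characterization stated by quantifying over such objects. This includes any characterization by a projectively defined family of forbidden minors, even an uncountable one. It does not rule out characterizations under additional axioms, or for variants of the problem in which only definable rules are allowed.

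### Method

Hegedűs and Kovács [6] treat a play of an ill-founded hat game as a solution of a system of local rules. Their players use the Gabay–O'Connor representatives modulo finite changes, together with two further devices:

- a *hint* transmits unbounded information through the position of a single signal;
- an *alarm* is a clause that is never executed in an actual play, and exists only to exclude unwanted plays.

They use these devices to exclude all plays but one. We use them to exclude all plays: hints carry a descending sequence of numbers, and alarms ensure that a hint is always given.

We then apply two graph transformations, which express a countable limit and a transfinite limit of rules. The second rests on Sierpiński's observation [14] that under CH every real function is a transfinite limit of Baire class 2 functions. Komjáth [8] studied such limits when CH fails.

We use nothing from [10], and claim no novelty for the existence of the auxiliary dangerous digraphs that arise in ZFC along the way.

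## 2. Partial rules and unfoldings

All digraphs below are countable, and $\kappa$ always denotes an infinite regular cardinal.

### Partial rules

A *partial rule* at $v$ is a partial function $f$ from $2^{N(v)}$ to $2$. It *allows* the value $\varepsilon$ at $a$ unless $f(a)=1-\varepsilon$. A solution of a system of partial rules gives every vertex an allowed value. A partial rule is *open* if $f^{-1}(0)$ and $f^{-1}(1)$ are both open.

The *limit* of partial rules $(f^\alpha)_{\alpha<\kappa}$ is the partial rule $f$ such that $f(a)=\varepsilon$ exactly when $f^\alpha(a)=\varepsilon$ for all sufficiently large $\alpha$. Thus

$$f\text{ allows }\varepsilon\text{ at }a\iff f^\alpha\text{ allows }\varepsilon\text{ at }a\text{ for unboundedly many }\alpha.\tag{1}$$

**Lemma 1.** On an acyclic digraph, every system of open partial rules has a solution.

*Proof.* The assignments that obey one open partial rule form a closed set. Any finitely many rules can be obeyed: set all other vertices to 0, and treat the given vertices in reverse topological order. Apply compactness. ∎

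**Lemma 2.** The limit of a $\kappa$-sequence of open partial rules extends to a total Borel rule. If $\kappa>\omega$, it extends to an open partial rule.

*Proof.* Let $A_\varepsilon$ be the set on which the limit equals $\varepsilon$. If $\kappa=\omega$, both sets are Borel, and we extend by 0.

Let $\kappa>\omega$. Suppose that points $a_n\in A_{1-\varepsilon}$ converge to $a\in A_\varepsilon$. For large enough $\alpha$ we have $f^\alpha(a)=\varepsilon$ and $f^\alpha(a_n)=1-\varepsilon$ for all $n$. This contradicts openness. So $A_\varepsilon$ misses the closure of $A_{1-\varepsilon}$, and hence
$$A_\varepsilon\subseteq\{a:\operatorname{dist}(a,A_\varepsilon)<\operatorname{dist}(a,A_{1-\varepsilon})\},$$
where $\operatorname{dist}(a,\emptyset)=\infty$. The two sets on the right are open and disjoint. They define an open partial rule, which can in turn be extended by 0. ∎

### Gadgets

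A *gadget* consists of:

- a digraph $H$ with distinguished vertices called *ports*, numbered by $\omega$;
- a nonempty countable set $I$ of *children*;
- a specification of which vertices of $H$ *read* which ports of which children.

Its *unfolding* has one copy $H_s$ of $H$ for each $s\in I^{<\omega}$. Whenever $w$ reads port $n$ of child $i$, we add an edge from the vertex $w$ of $H_s$ to port $n$ of $H_{s^\frown i}$. Given an assignment, the *message* of a copy is the sequence in $2^\omega$ of values at its ports.

Call a digraph *one-way* if it is acyclic and each vertex has finitely many ancestors. Suppose that $H$ is one-way and each port of each child is read by finitely many vertices. Then the unfolding is one-way. Indeed, any cycle would lie in one copy. The ancestors of a vertex of $H_s$ lie in the copies indexed by initial segments of $s$, with finitely many in each.

An infinite one-way digraph can be numbered by $\omega$ so that all edges go upward: run through the vertices, each time listing the unlisted ancestors first, in topological order. We always number our unfoldings in this way.

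Fix partial rules on an unfolding. For $z=(z_i)_{i\in I}\in(2^\omega)^I$, let $\Lambda_s(z)$ be the set of messages of assignments to $H_s$ that obey the rules of $H_s$ when its children have the messages $z_i$. A solution exists if and only if there are messages $y_s$ with
$$y_s\in\Lambda_s\big((y_{s^\frown i})_{i\in I}\big)\quad\text{for all }s.\tag{2}$$

In particular, **there is no solution** if some ordinal-valued function $d$ on $2^\omega$ satisfies, for all $s,y,z$,
$$y\in\Lambda_s(z)\ \Longrightarrow\ d(z_i)<d(y)\text{ for some }i.\tag{3}$$

To prove that solutions exist, we use the following notion. Given an array of messages $(z_i^\alpha)_{i\in I,\alpha<\kappa}$, call $y$ *stable* for the array at $s$ if for every $\beta<\kappa$ there are $\alpha_i\in[\beta,\kappa)$ with $y\in\Lambda_s((z_i^{\alpha_i})_{i\in I})$.

**Lemma 3.** If every array, of every infinite regular length, has a stable message at every $s$, then there is a solution.

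*Proof.* Constant arrays show that $\Lambda_s(z)$ is never empty. Define
$$S_s^0=2^\omega,\qquad S_s^{\gamma+1}=\bigcup\{\Lambda_s(z):z_i\in S^\gamma_{s^\frown i}\text{ for all }i\},$$
and take intersections at limit ordinals. By induction these sets decrease with $\gamma$.

We show by induction that they are all nonempty. Successor steps are immediate. At a limit $\gamma$, take an increasing cofinal sequence $(\gamma_\alpha)_{\alpha<\operatorname{cf}\gamma}$ and choose $z_i^\alpha\in S^{\gamma_\alpha}_{s^\frown i}$. A stable message for this array lies in $S_s^{\gamma_\beta+1}$ for every $\beta$, and hence in $S_s^\gamma$.

For some $\gamma$ we have $S_s^{\gamma+1}=S_s^\gamma$ for all $s$. Starting from any $y_\emptyset\in S_\emptyset^\gamma$, we can then choose $y_s\in S_s^\gamma$ satisfying (2), by recursion on the length of $s$. ∎

**Lemma 4.** Let $I\subseteq\omega$. Suppose that $\Lambda_s(z)$ is the set of solutions of a system of partial rules on $\omega$ in which each $v\in I$ has a rule $g_v^{z_v}$ depending only on $z_v$, and the other rules do not depend on $z$. Given an array, replace the rule at each $v\in I$ by $\lim_\alpha g_v^{z_v^\alpha}$. Then every solution of the resulting system is stable for the array.

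*Proof.* Use (1) to choose $\alpha_v\ge\beta$ separately for each $v$. ∎

## 3. The cutoff gadget

A *marked digraph* is a pair $(D,B)$, where $D$ is a one-way digraph on $\omega$ and $B$ is a nonempty set of *marked* vertices. We say that it is

- *closed-dangerous* if it has an unsolvable system in which $f_v^{-1}(1)$ is closed for every marked $v$;
- *Borel-harmless* if every system whose rules at marked vertices are Borel has a solution.

In both definitions the rules at unmarked vertices are arbitrary.

The *cutoff gadget* of $(D,B)$ has the vertices of $D$ as ports, and $I=B$. In its definition, $N(v)$ refers to $D$. Unmarked vertices keep their outgoing edges and read no child.

For each marked $v$, delete its outgoing edges and attach a tree with vertices
$$(v,\sigma,\tau),\qquad \sigma,\tau\in2^n,\ n\in\omega,$$
whose root $(v,\emptyset,\emptyset)$ is $v$ itself. A vertex $(v,\sigma,\tau)$ of depth $n$

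- has edges to the four vertices $(v,\sigma^\frown a,\tau^\frown b)$ with $a,b\in2$;
- has an edge to port $n$ of its own copy, if $n\in N(v)$;
- reads all ports $\ge n$ of child $v$.

This gadget is one-way, and port $n$ of a child is read only at depths at most $n$. So its unfolding $\mathsf C(D,B)$ is one-way.

**Lemma 5.** Fix arbitrary rules on the cutoff gadget, a marked vertex $v$, and a message $z$ of child $v$. There is an open partial rule $g_v^z$ on $2^{N(v)}$ with the following property: an assignment to the ports extends to one obeying all rules in the tree of $v$ if and only if it obeys $g_v^z$.

*Proof.* With $z$ fixed, each rule in the tree depends on finitely many bits. So the pairs $(a,t)$, where $a\in2^{N(v)}$ and $t$ is an assignment to the tree obeying its rules given $a$, form a compact set.

Let $K_\varepsilon$ be the set of $a$ that occur in such a pair with $t(v)=\varepsilon$. Both sets are closed. By Lemma 1 they cover $2^{N(v)}$. Put $g_v^z(a)=\varepsilon$ if and only if $a\notin K_{1-\varepsilon}$. ∎

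The trees are disjoint, so Lemma 4 applies to the cutoff gadget.

**Lemma 6.** Let $(D,B)$ be closed-dangerous. There is a function $d:2^\omega\to\omega$ such that, for every function $e:2^\omega\to\omega$, the cutoff gadget has rules for which
$$y\in\Lambda(z)\ \Longrightarrow\ e(z_v)<d(y)\text{ for some }v\in B.$$

*Proof.* Let $(f_v)$ witness that $(D,B)$ is closed-dangerous. For marked $v$, put $f_v^k(y)=1$ if some $y'$ with $f_v(y')=1$ agrees with $y$ on $N(v)\cap[0,k)$, and put $f_v^k(y)=0$ otherwise. The sequence $f_v^k(y)$ is nonincreasing in $k$. Since $f_v^{-1}(1)$ is closed, it converges to $f_v(y)$.

Let $d(y)$ be the least $k$ such that
$$y(v)=1\text{ and }f_v^k(y)=0\quad\text{for some marked }v.\tag{4}$$
If there is no such $k$, put $d(y)=0$. This default is our alarm. It makes $d$ finite everywhere, and we shall see that it never applies to a message the gadget produces.

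Unmarked vertices use $f_v$. A tree vertex $(v,\sigma,\tau)$ of depth $n$ forms the sequence $z'$ that begins with $\tau$ and agrees with $z_v$ from position $n$ on. Its rule is as follows.

- If $n\ge e(z')$, it outputs $f_v^n(\sigma^\frown000\cdots)$.
- Otherwise it copies the value of $(v,\sigma^\frown a,\tau^\frown z_v(n))$. Here $a$ is the value of port $n$ if $n\in N(v)$, and $a=0$ if not.

Let $y\in\Lambda(z)$. Follow the copying instructions from the root $v$. Along this path $z'=z_v$, and $\sigma$ agrees with $y$ on $N(v)\cap[0,n)$. The path stops at depth $e(z_v)$, so
$$y(v)=f_v^{e(z_v)}(y)\quad\text{for every marked }v.$$

Since $(f_v)$ has no solution, some marked $v$ has $y(v)\ne f_v(y)$. As $f_v^k\ge f_v$, this means $y(v)=1$ and $f_v(y)=0$. Hence (4) holds for some $k$.

Now let $v$ witness (4) for $k=d(y)$. Then $f_v^{d(y)}(y)=0$ and $f_v^{e(z_v)}(y)=1$. Therefore $e(z_v)<d(y)$. ∎

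**Proposition 7.**

1. If $(D,B)$ is closed-dangerous, then $\mathsf C(D,B)$ is dangerous.
2. If $(D,B)$ is Borel-harmless, then $\mathsf C(D,B)$ is harmless.

*Proof.* For the first part, use Lemma 6 with $e=d$ in every copy. This gives (3).

For the second part, fix arbitrary rules, a copy, and an array. By Lemmas 5 and 2, the limit rule at each marked vertex extends to a Borel rule. Together with the given rules at the unmarked ports, these form a system on $D$, which has a solution by hypothesis. By Lemma 4 that solution is stable. Lemma 3 finishes the proof. ∎

## 4. A paradox that needs non-Ramsey rules

Call a partial rule $f$ on $2^N$ *Ramsey* if, for every continuous $\pi:[\omega]^\omega\to2^N$ and every infinite $M\subseteq\omega$, there are an infinite $M'\subseteq M$ and an $\varepsilon\in2$ such that $f$ allows $\varepsilon$ at $\pi(X)$ for all $X\in[M']^\omega$.

We build a gadget from disjoint copies of the cutoff gadget of $(Y,\omega)$, that is, of Yablo's graph with all vertices marked. Call these copies *blocks*, and number them by $m\in\omega$. The children of block $m$ are the pairs $(m,l)$ with $l\in\omega$, so $I=\omega\times\omega$.

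Add new vertices $h_0,h_1,\dots$, with edges from $h_n$ to every port of every block $m\ge n$. The ports of the new gadget are the $h_n$. Each port of block $m$ gains only $m+1$ in-neighbours, so the gadget and its unfolding are one-way. Let $E$ be the unfolding.

**Proposition 8.**

1. $E$ is dangerous.
2. Every system of Ramsey partial rules on $E$ has a solution.

*Proof of 1.* Let $e(y)$ be the position of the second 1 in $y$, or 0 if there is no second 1. Yablo's rules show that $(Y,\omega)$ is closed-dangerous. In each block use the rules of Lemma 6 for this $e$, and let $d$ be the function from that lemma.

Let $b_m$ be the message of block $m$, and put $k_m=d(b_m)$. By Lemma 6, for each $m$ there is an $l$ with $e(z_{m,l})<k_m$.

Fix a representative of each class of $\omega^\omega$ modulo finite changes. The vertex $h_n$ knows $(k_m)_{m\ge n}$, so it knows the representative $\rho$ of $(k_m)_{m\in\omega}$. Define the hint positions by
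$$n_0=0,\qquad n_{i+1}=n_i+\rho(n_i)+1.$$
Let $h_n$ output 1 exactly when $n$ is a hint position and $k_n=\rho(n)$.

The resulting message $y$ has a 1 at all but finitely many hint positions. Let $n<n'$ be the positions of its first two 1s. Then, for some $l$,
$$e(y)=n'>\rho(n)=k_n>e(z_{n,l}).$$
So (3) holds with $e$ in place of $d$.

*Proof of 2.* Extend the partial rules inside the blocks arbitrarily to total rules. Fix a copy and an array $(z_{m,l}^\alpha)$ of length $\kappa$. By Lemma 3 it suffices to find a stable message.

Suppose $\kappa>\omega$. By Lemmas 5 and 2, the limit rules in block $m$ extend to open partial rules on $Y$. By Lemmas 1 and 4, block $m$ has a message $b_m$ that is stable for the array of its own children. Give each $h_n$ a value allowed at $(b_m)_{m\ge n}$. The resulting message is stable.

Suppose $\kappa=\omega$. By Lemmas 5 and 1, we can choose a message $b_m^k$ that block $m$ can produce when its children have the messages $(z_{m,l}^k)_{l\in\omega}$. For $X=\{x_0<x_1<\cdots\}$ put
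$$\pi_n(X)=\big(b_n^{x_0},\,b_{n+1}^{x_1},\,b_{n+2}^{x_2},\dots\big)\in2^{N(h_n)}.$$
Each $\pi_n$ is continuous. Since the rules are Ramsey, there are infinite sets $M_0\supseteq M_1\supseteq\cdots$ and bits $y(n)$ such that the rule of $h_n$ allows $y(n)$ at $\pi_n(X)$ for all $X\in[M_n]^\omega$.

Given $\beta<\omega$, choose $\beta\le r_0<r_1<\cdots$ with $r_m\in M_m$. Give child $(m,l)$ the message $z_{m,l}^{r_m}$, and give block $m$ the message $b_m^{r_m}$. Then $h_n$ sees $\pi_n(\{r_m:m\ge n\})$. Since $\{r_m:m\ge n\}\subseteq M_n$, the value $y(n)$ is allowed. Hence $y$ is stable. ∎

## 5. The table gadget and the proof of Theorem A

Regard $E$ as a digraph on $\omega$. In this section $N(v)$ refers to $E$.

The *table gadget* has the vertices of $E$ as ports, and $I=\omega$. For all $v,i\in\omega$, add a *comparison vertex* $c_{v,i}$, and *table vertices* $t_{v,i,u}$ for $u\in N(v)\cup\{v\}$. The connections are as follows.

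- The port $v$ has edges to all $u\in N(v)$, to all $c_{v,i}$, and to all $t_{v,i,u}$.
- The vertex $c_{v,i}$ has edges to $u$ and to $t_{v,i,u}$ for each $u\in N(v)$ with $u\ge i$.
- The vertex $t_{v,i,u}$ has no outgoing edge within the gadget. It reads all ports $\ge i+u$ of child $v$.

Within the gadget, the in-neighbours of a port $u$ are the vertices $v$ and $c_{v,i}$ with $u\in N(v)$ and $i\le u$. It follows that the gadget is one-way. Each port of each child is read by finitely many vertices, so the unfolding $T$ is one-way too. Let $B$ be the set of all ports and comparison vertices in all copies.

**Proposition 9.**

1. Under CH, $(T,B)$ is closed-dangerous.
2. Under (R), $(T,B)$ is Borel-harmless.

*Proof of 1.* By Proposition 8, fix an unsolvable system $(f_v)$ on $E$. By CH there is a surjection $r:2^\omega\to\omega_1$ whose fibres are the classes modulo finite changes. For each $\xi<\omega_1$, enumerate the countable set $\{x:r(x)\le\xi\}$ as $(x_i^\xi)_{i\in\omega}$.

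Use the following rules in every copy. Here $y$ denotes the values at the ports, and we identify other vertices with their values.

- The vertex $t_{v,i,u}$ sees a tail of $z_v$, so it knows $\xi=r(z_v)$. It outputs $x_i^\xi(u)$ if $u\in N(v)$, and $f_v(x_i^\xi)$ if $u=v$.
- The vertex $c_{v,i}$ outputs 1 if and only if $y(u)=t_{v,i,u}$ for all $u\in N(v)$ with $u\ge i$.
- The port $v$ outputs 0 if and only if there is an $i$ such that $c_{v,i}=1$, $t_{v,i,v}=0$, and $y(u)=t_{v,i,u}$ for all $u\in N(v)$ with $u<i$.

At every marked vertex, the set of inputs giving 1 is closed.

Let $y\in\Lambda(z)$. Then $y(v)=0$ exactly when some $x$ with $r(x)\le r(z_v)$ and $f_v(x)=0$ agrees with $y$ on $N(v)$. If $r(y)\le r(z_v)$, then $y$ itself is among the listed sequences, and so $y(v)=f_v(y)$. This cannot hold for every $v$, because $(f_v)$ is unsolvable. Thus $r(z_v)<r(y)$ for some $v$, which is (3).

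*Proof of 2.* We first show that under (R) the limit of any $\kappa$-sequence $(g^\alpha)$ of total Borel rules is Ramsey. Given $\pi$ and $M$, let $\mu:\omega\to M$ be the increasing bijection. Apply (R) to the sets
$$\mathcal B_\alpha=\{X:g^\alpha(\pi(\mu[X]))=1\},$$
obtaining an infinite set $M_0$. By (1), the set $M'=\mu[M_0]$ is as required.

Now fix rules on $T$ that are Borel at the marked vertices, and fix a copy. Once $z_v$ is given, the table vertices of $v$ have constant values, and the $c_{v,i}$ are Borel functions of $y{\restriction}N(v)$. So the equation at the port $v$ becomes
$$y(v)=g_v^{z_v}(y{\restriction}N(v)),$$
where $g_v^{z_v}$ is Borel.

For any array, the limit rules are therefore Ramsey partial rules on $E$. They have a solution by Proposition 8, and this solution is stable by Lemma 4. Apply Lemma 3. ∎

**Proof of Theorem A.** Put $\Gamma=\mathsf C(T,B)$. Propositions 7 and 9 give both implications.

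At each stage of the construction $Y\mapsto E\mapsto(T,B)\mapsto\Gamma$, the vertices are coded by finite strings. The vertex set, the edges and the marks are decidable, and the finite list of in-neighbours of any vertex can be computed. Hence so can its finite set of ancestors, and the upward numbering of Section 2 is computable. So $\Gamma$ is a computable subgraph of $Y$. ∎

## 6. Proof of Theorem B

### Standard facts

A Mathias condition is a pair $(s,A)$, where $s\subseteq\omega$ is finite and $A\subseteq\omega$ is an infinite set lying above $s$. Put $[s,A]=\{X\in[\omega]^\omega:s\subseteq X\subseteq s\cup A\}$. We use two theorems of Mathias [9].

- **(M1)** Every sentence of the forcing language is decided by some condition $(\emptyset,A)$.
- **(M2)** Every infinite subset, in any outer model, of a Mathias real over a transitive model is again a Mathias real over that model.

Let $P_\lambda$ be the countable support iteration of Mathias forcing of length $\lambda$, with generic filter $G$ and generic reals $(m_\xi)_{\xi<\lambda}$. The reals determine the filter recursively:
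$$p\in G\iff m_\xi\in\big[p(\xi)^{G_\xi}\big]\text{ for all }\xi\in\operatorname{supp}(p).\tag{5}$$
So we may speak of a *generic sequence* and its filter.

If the ground model $V$ satisfies CH and $\lambda=\omega_2$, the following are standard; see [1] and [13, §2].

- $P_{\omega_2}$ is proper, has the $\aleph_2$-chain condition, and forces $2^{\aleph_0}=\aleph_2$.
- For $\delta<\omega_2$, the model $V[G_\delta]$ satisfies CH, and $V[G]$ is a generic extension of it by its own $P_{\omega_2}$.
- If $\delta$ has uncountable cofinality, every real of $V[G_\delta]$ appears at an earlier stage.

A *suitable model* is a countable transitive model of a sufficiently large finite fragment of ZFC. Such models exist by reflection. When we argue inside one, or inside its generic extensions, the fragment is taken large enough for that argument.

### Generic sequences over countable models

The next lemma is a version of [13, Lemma 3.1]; the technique goes back to Judah and Shelah [7]. The model need not be an elementary submodel. We include the proof because our indexing is different.

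**Lemma 10.** Let $K$ be suitable, let $\gamma\in K$ be an ordinal, let $p\in(P_\gamma)^K$, and let $\iota:\gamma\to\lambda$ be strictly increasing. Then some $q\in P_\lambda$ forces that $(m_{\iota(\xi)})_{\xi<\gamma}$ is $(P_\gamma)^K$-generic over $K$, with $p$ in its filter.

*Proof.* For $\beta\le\gamma$, write $Q_\beta=(P_\beta)^K$ and $\beta^*=\sup\{\iota(\xi)+1:\xi<\beta\}$. Call $q\in P_{\beta^*}$ *$\beta$-generic* if it forces that $(m_{\iota(\xi)})_{\xi<\beta}$ is $Q_\beta$-generic over $K$. Denote the resulting filter by $J_\beta$. We prove the following by induction on $\beta$.

> Let $\alpha\le\beta$, let $q$ be $\alpha$-generic, and let $\dot p$ be a $P_{\alpha^*}$-name such that $q$ forces $\dot p\in Q_\beta$ and $\dot p{\restriction}\alpha\in J_\alpha$. Then there is a $\beta$-generic $q'$ with $q'{\restriction}\alpha^*=q$ that forces $\dot p\in J_\beta$.

The lemma is the case $\alpha=0$, $\beta=\gamma$. The case $\alpha=\beta$ is trivial, so assume $\alpha<\beta$.

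Let $\beta=\eta+1$. By the induction hypothesis we may assume $\alpha=\eta$. Work in $V[G_{\iota(\eta)}]$, below $q$. The model $K[J_\eta]$ is countable, and $\dot p(\eta)$ evaluates to a Mathias condition $(s,A)$ in it. Choose $X\in[s,A]$ that is Mathias over $K[J_\eta]$. By (M2), the condition $(s,X\setminus s)$ forces that $m_{\iota(\eta)}$ is Mathias over $K[J_\eta]$ and lies in $[s,A]$. Extend $q$ by a name for this condition at coordinate $\iota(\eta)$.

Let $\beta$ be a limit. Choose $\alpha=\alpha_0<\alpha_1<\cdots$ cofinal in $\beta$, and list the dense open subsets of $Q_\beta$ in $K$ as $D_0,D_1,\dots$. Put $q_0=q$ and $\dot p_0=\dot p$.

Suppose that $q_n$ is $\alpha_n$-generic and forces $\dot p_n{\restriction}\alpha_n\in J_{\alpha_n}$. For each $p'\in Q_\beta$, the set $\{r{\restriction}\alpha_n:r\in D_n,\ r\le p'\}$ belongs to $K$ and is dense below $p'{\restriction}\alpha_n$. So there is a $P_{\alpha_n^*}$-name $\dot p_{n+1}$ such that $q_n$ forces
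$$\dot p_{n+1}\le\dot p_n,\qquad \dot p_{n+1}\in D_n,\qquad \dot p_{n+1}{\restriction}\alpha_n\in J_{\alpha_n}.$$
The induction hypothesis gives an $\alpha_{n+1}$-generic $q_{n+1}$ with $q_{n+1}{\restriction}\alpha_n^*=q_n$ that forces $\dot p_{n+1}{\restriction}\alpha_{n+1}\in J_{\alpha_{n+1}}$.

Let $q'=\bigcup_nq_n$. Below $q'$, the values of the $\dot p_n$ generate a $Q_\beta$-generic filter over $K$. Its restriction to $\alpha_k$ is contained in $J_{\alpha_k}$, and equals $J_{\alpha_k}$ because both are generic. So its generic sequence is $(m_{\iota(\xi)})_{\xi<\beta}$. ∎

**Lemma 11.** Let $\mathcal A_0,\mathcal A_1\subseteq[\omega]^\omega$ be sets in $V$. Suppose that $p\in P_{\omega_2}$ forces that $\dot b$ codes a Borel set which contains $\mathcal A_1$ and is disjoint from $\mathcal A_0$. Then in $V$ there is an infinite $M$ such that $[M]^\omega$ is disjoint from $\mathcal A_0$ or from $\mathcal A_1$.

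*Proof.* Take a countable elementary submodel of a sufficiently large $V_\theta$, containing $p$ and $\dot b$, whose transitive collapse $K$ is suitable. Let $j$ be the inverse of the collapse. Let $\gamma,\bar p,\bar b$ be the preimages under $j$ of $\omega_2,p,\dot b$.

Call a sequence $g$ *good* if it is $(P_\gamma)^K$-generic over $K$ and its filter $J$ contains $\bar p$. In that case let $\mathcal B(g)$ be the Borel set coded by $\bar b^J$. By (5), goodness and membership in $\mathcal B(g)$ are absolute between transitive models containing the relevant objects.

**Claim.** Let $G$ be $P_{\omega_2}$-generic over $V$, and suppose that $g=(m_{j(\xi)})_{\xi<\gamma}$ is good. Then $p\in G$, and $\dot b^G$ codes $\mathcal B(g)$.

Observe first that if $j[J_\beta]\subseteq G$, then $\tau^{J_\beta}=j(\tau)^G$ for every $(P_\beta)^K$-name $\tau\in K$ for a real. This is because each bit of $\tau$ is decided by a member of $J_\beta$, and $j$ is elementary. The observation applies in particular to names for Mathias conditions.

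We prove $j[J_\beta]\subseteq G$ by induction on $\beta\le\gamma$. Let $r\in J_\beta$. The support of $j(r)$ is countable, so it equals $j[\operatorname{supp}(r)]$. For $\xi\in\operatorname{supp}(r)$, the induction hypothesis and the observation give
$$j(r)(j(\xi))^G=r(\xi)^{J_\xi}.$$
By (5) over $K$, we have $m_{j(\xi)}\in[r(\xi)^{J_\xi}]$. By (5) over $V$, it follows that $j(r)\in G$. The case $\beta=\gamma$, together with the observation, proves the claim.

Now take a suitable model $K'$ that contains $K$ and in which $K$ is countable. Consider the statements

- $\varphi_1(X)$: some condition of $P_\gamma$ forces that the generic sequence $g$ is good and $X\in\mathcal B(g)$;
- $\varphi_0(X)$: some condition of $P_\gamma$ forces that the generic sequence $g$ is good and $X\notin\mathcal B(g)$.

Let $X$ be Mathias over $K'$. Apply Lemma 10 inside $K'[X]$ to $K$, $\bar p$ and the identity map on $\gamma$. It gives a condition forcing that $g$ is good. Extending this condition, we see that $K'[X]$ satisfies $\varphi_0(X)$ or $\varphi_1(X)$.

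By (M1), choose $(\emptyset,A)\in K'$ deciding $\varphi_1$ of the Mathias real. In $V$, choose $M\subseteq A$ that is Mathias over $K'$. By (M2) there is a single $\varepsilon\in2$ such that
$$K'[X]\models\varphi_\varepsilon(X)\quad\text{for every }X\in[M]^\omega.$$

Fix such an $X\in V$, and a condition $r\in(P_\gamma)^{K'[X]}$ witnessing $\varphi_\varepsilon(X)$. Apply Lemma 10 in $V$ to $K'[X]$, $r$ and $j{\restriction}\gamma$. Let $q\in P_{\omega_2}$ be the resulting condition.

In an extension $V[G]$ with $q\in G$, the sequence $g=(m_{j(\xi)})_{\xi<\gamma}$ is generic over $K'[X]$ below $r$. So $g$ is good, and $X\in\mathcal B(g)$ if and only if $\varepsilon=1$. By the claim, $p\in G$ and $\mathcal B(g)$ is coded by $\dot b^G$. Hence $\mathcal B(g)$ contains $\mathcal A_1$ and misses $\mathcal A_0$, and so $X\notin\mathcal A_{1-\varepsilon}$.

Thus $[M]^\omega$ is disjoint from $\mathcal A_{1-\varepsilon}$. ∎

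### Verification of (R)

Let $V$ satisfy CH, let $G$ be $P_{\omega_2}$-generic, and let $(\mathcal B_\alpha)_{\alpha<\kappa}$ be a sequence of Borel subsets of $[\omega]^\omega$ in $V[G]$.

**Case $\kappa\le\omega_1$.** By the chain condition, a sequence of codes for these sets lies in some $V[G_\delta]$ with $\delta<\omega_2$. In that model, choose $(\emptyset,A)$ deciding whether the Mathias real belongs to $\mathcal B_\alpha$ for unboundedly many $\alpha$.

Let $M$ be the image of $m_\delta$ under the increasing bijection $\omega\to A$. Then $M\subseteq A$ is Mathias over $V[G_\delta]$. By (M2), so is every $X\in[M]^\omega$ in $V[G]$. By Borel absoluteness, either every such $X$ lies in unboundedly many $\mathcal B_\alpha$, or every such $X$ lies outside $\mathcal B_\alpha$ for all large $\alpha$. So $M$ is as required.

**Case $\kappa>\omega_2$.** There are only $\aleph_2$ Borel sets, so one of them occurs unboundedly often. Apply the previous case to the constant sequence with that value.

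**Case $\kappa=\omega_2$.** Suppose that (R) fails for the sequence. Then for each infinite $M$ we can choose $F_0(M),F_1(M)\in[M]^\omega$ such that
$$F_1(M)\in\mathcal B_\alpha\ \text{ and }\ F_0(M)\notin\mathcal B_\alpha\quad\text{for all large }\alpha.$$

There is a $\delta<\omega_2$ such that the restrictions of $F_0$ and $F_1$ to $V[G_\delta]$ belong to $V[G_\delta]$. To see this, work in $V$. For each $\eta<\omega_2$, fix $\aleph_1$ names that enumerate $[\omega]^\omega\cap V[G_\eta]$. For each such name $\tau$, fix maximal antichains deciding the bits of $\dot F_0(\tau)$ and $\dot F_1(\tau)$. By the chain condition, all these antichains lie in $P_{\eta'}$ for some $\eta'<\omega_2$. Any $\delta$ of cofinality $\omega_1$ that is closed under $\eta\mapsto\eta'$ has the stated property.

In $V[G_\delta]$, put
$$\mathcal A_\varepsilon=\{F_\varepsilon(M):M\in[\omega]^\omega\cap V[G_\delta]\}\qquad(\varepsilon\in2).$$
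Both sets have size at most $\aleph_1$. So in $V[G]$, for large enough $\alpha<\omega_2$, the single Borel set $\mathcal B_\alpha$ contains $\mathcal A_1$ and misses $\mathcal A_0$.

Apply Lemma 11 with $V[G_\delta]$ as the ground model. It gives an infinite $M\in V[G_\delta]$ such that $[M]^\omega$ misses some $\mathcal A_\varepsilon$. But $F_\varepsilon(M)\in[M]^\omega\cap\mathcal A_\varepsilon$, a contradiction.

This proves Theorem B. ∎
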